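\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\epsilon}
\def\C{\mathbb C}
\def\B{\mathcal B}
\def\id{\mathrm{id}}
\def\dd{\mathrm d}

\title{\textbf{The moduli space of generic unfoldings of a parabolic fixed point: realization from a slit disk and independence of the coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christopher and Rousseau characterized the moduli of generic unfoldings of a parabolic point of codimension 1 by a compatibility condition, and showed that they are $1/2$-summable in the parameter $\eps$. We sharpen both parts of their theorem.

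For the realization, it is enough to give the modulus on a slit disk, with no limit at $\eps=0$, and to impose the condition almost everywhere on the slit. Generically the constants in the condition can be arbitrary.

For the summability, we prove their conjecture that only the ramified Riccati moduli are analytic in $\eps$. Much more is true. If both components of a modulus are nonlinear and it is not of Riccati type, then its normalized coefficients satisfy no algebraic differential relation over the meromorphic germs in $\eps$, apart from those generated by an explicit list of linear relations. The same holds jointly for several unfoldings. As a consequence, the formal invariant and one scalar function of $\eps$ generically determine the unfolding.
\end{abstract}

\section{Introduction}

A germ $f(z)=z+z^2+\cdots$ is determined up to analytic conjugacy by a number $a$ and a pair of horn maps $(\psi^0,\psi^\infty)$, and these data can be prescribed freely \cite{E,V}. Marde\v si\'c, Roussarie and Rousseau \cite{MRR} showed that the same data, followed over a sector of opening greater than $2\pi$ in a canonical parameter $\eps$, classify the generic unfoldings of $f$. The freedom, however, is lost. The main theorem of Christopher and Rousseau \cite{CR} says that a family of horn maps, holomorphic on such a sector and continuous at its vertex, comes from an unfolding exactly when it can be rescaled to satisfy a normalized compatibility condition on the overlap. The family is then $1/2$-summable in $\eps$.

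This description is implicit. It does not say which solutions really diverge, or which can be written in closed form. In \cite{CR} the condition is solved for the maps
\begin{equation}\label{ric}
\psi^0(w)=\frac{w}{(1+Aw^n)^{1/n}},\qquad \psi^\infty(w)=\beta\,(w^n+B)^{1/n},\qquad \beta=e^{-4\pi^2a(\eps)},
\end{equation}
which we call of \emph{Riccati type}. It is conjectured there that no other modulus has a representative analytic in $\eps$, and this is proved when one component is linear (a result credited to Sch\"afke for $a=0$). The classification has been extended to higher codimension \cite{Ri,Ro}. Rousseau and Teyssier \cite{RT} solved the realization problem, and found the moduli analytic in the parameter, for saddle-nodes of any codimension with an analytic center manifold. There too, half of the modulus is linear. We know of no proof of the conjecture for two nonlinear components.

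We first remove regularity hypotheses from the realization theorem (Theorem~\ref{thm:real}). Neither the overlap nor the limit at $\eps=0$ has to be assumed, and generically no normalization is needed. We obtain this by solving the compatibility condition for one determination of the modulus in terms of the other. The missing regularity then follows, and the theorem of \cite{CR} applies.

Our main results concern the solutions. We prove the conjecture in a stronger form: a modulus whose coefficients have finite transcendence degree over the field $K$ of meromorphic germs in $\eps$ is of Riccati type (Theorem~\ref{thm:finite}). We then determine all the algebraic differential relations between the coefficients (Theorems~\ref{thm:indep} and~\ref{thm:one}). The answer is simplest when $\beta$ is not a constant root of unity:
\begin{quote}
\emph{The nonzero coefficients of the infinitesimal generators of a normalized modulus, together with their derivatives of all orders in $\eps$, are algebraically independent over $K$, unless the modulus is \eqref{ric} with $AB\not\equiv0$.}
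\end{quote}
When both components are nonlinear we treat every $\beta$, and any finite number of unfoldings at once. It follows that one scalar invariant generically contains the whole functional modulus (Corollary~\ref{cor:one}). If one component is linear and $\beta$ is a constant root of unity, Theorem~\ref{thm:finite} applies, but we do not determine all the relations.

Several of the tools are borrowed. The derivations we use are a version of Ecalle's alien derivations \cite{E}, and the use of Stokes operators to exclude algebraic relations goes back to Ramis. Lemma~\ref{lem:goursat} is of Goursat--Kolchin--Ribet type. The field of ratios of a Lie algebra of vector fields is used as in \cite{B,BB,BI}. The proof of Theorem~\ref{thm:one} is in the spirit of H\"older's theorem on the Gamma function.

Section~\ref{sec:prel} fixes the notation and states what we use from \cite{MRR,CR}. Section~\ref{sec:stokes} constructs the Stokes map, and Section~\ref{sec:real} proves the realization theorem. Section~\ref{sec:alien} introduces the alien derivations. The conjecture is proved in Section~\ref{sec:finite} and the independence theorems in Section~\ref{sec:indep}. Section~\ref{sec:appl} gives applications.

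\section{Preliminaries}\label{sec:prel}

\subsection{Notations}

\begin{itemize}
\item Juxtaposition of maps denotes composition. We put $L_c(w)=cw$, $\iota_c(w)=c/w$ and $f^\dagger=\iota_1f^{-1}\iota_1$.

\item $e_k=w^{k+1}\partial_w$, so that $[e_j,e_k]=(k-j)e_{j+k}$. A \emph{Laurent field} is a finite linear combination of the $e_k$. Its \emph{degree} is the largest $|k|$ that occurs. We identify $X(w)\partial_w$ with $X(w)$.

\item $\psi=(u,v)$ denotes a pair of germs tangent to the identity, $u$ at $0$ and $v$ at $\infty$. For germs at $0$ and at $\infty$ respectively we write
\[
u_t=L_t^{-1}uL_t,\qquad v_t=L_tvL_t^{-1}.
\]
The \emph{rescaling} of $\psi$ by $c$ is $c\cdot\psi=(u_c,v_{1/c})$.

\item The \emph{coefficients} $x_k,y_k$ of $\psi$ are defined by writing $u$ and $v$ as formal time-one maps:
\[
u=\exp\sum_{k\ge1}x_ke_k,\qquad v=\exp\sum_{k\ge1}y_ke_{-k}.
\]
Then $v^\dagger=\exp\sum y_ke_k$. They differ from the Taylor coefficients by a triangular polynomial change of variables. Under rescaling $x_k$ has weight $k$ and $y_k$ has weight $-k$.

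\item The \emph{order} of a nonlinear germ, or pair, is the greatest common divisor of the indices of its nonzero coefficients. An object is \emph{$d$-symmetric} if it is invariant under the rotations of order $d$. A germ is of \emph{M\"obius type} if it has at most one nonzero coefficient.

\item $\B_r$ is the compact set of pairs such that $u$ and $\iota_1v\iota_1$ are holomorphic and univalent on $|w|<r$. A map into $\B_r$ is holomorphic if the coefficients are.

\item $\Sigma_{\rho,\delta}=\{0<|\eps|<\rho,\ -\delta<\arg\eps<2\pi+\delta\}$, with $0<\delta<\pi/2$. We decrease $\rho$ and $\delta$ when necessary. On the \emph{overlap} $|\arg\eps|<\delta$, a function $f$ on $\Sigma_{\rho,\delta}$ has two determinations, $\bar f(\eps)=f(\eps)$ and $\tilde f(\eps)=f(\eps e^{2\pi i})$.

\item Given an analytic germ $a(\eps)$, we put
\[
\kappa=e^{-2\pi^2a(\eps)},\qquad \beta=\kappa^2,\qquad \tau=e^{-2\pi^2/\sqrt\eps},\qquad p=\kappa\tau,\qquad q=\tau/\kappa,
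\]
with the principal square root on the overlap. We often treat $\tau$ as an independent variable.
\end{itemize}

\subsection{The modulus and the compatibility condition}

A generic unfolding can be prepared so that its fixed points are $\pm\sqrt\eps$ and $\eps$ is an analytic invariant. By \cite{MRR}, prepared families are classified by their \emph{modulus}. This consists of the formal invariant $a(\eps)$ and the horn maps, which we write
\[
\psi^0=u,\qquad \psi^\infty=L_\kappa vL_\kappa .
\]
Here $\psi=(u,v)$ is a holomorphic map $\Sigma_{\rho,\delta}\to\B_r$ with a limit at $0$. It is defined up to rescaling by a holomorphic function with a nonzero limit at $0$.

The compatibility condition of \cite[Sections 4 and 6.1]{CR} is an identity
$\tilde h^\infty(\tilde h^0)^{-1}=L_{F_0}\bar h^0(\bar h^\infty)^{-1}L_{G_0}$
between the linearizing maps of the four return maps $L_p^{-1}\tilde\psi^{0,\infty}$ and $\bar\psi^{0,\infty}L_q$. Omitting the bars on $u$ and $v$, Koenigs' formula gives
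\[
\tilde h^\infty=\cdots\tilde v_{q/\kappa}\tilde v_{1/\kappa},\quad
(\tilde h^0)^{-1}=\tilde u_p\tilde u_{p^2}\cdots,\quad
\bar h^0=\cdots u_{q^2}u_q,\quad
(\bar h^\infty)^{-1}=v_\kappa v_{\kappa p}\cdots .
\]
After conjugation by $L_p$, and with $F=\beta F_0$, $G=G_0/\beta$, the condition becomes
\begin{equation}\label{comp}
(\cdots\tilde v_{\tau q^2}\tilde v_{\tau q}\tilde v_\tau)(\tilde u\,\tilde u_p\tilde u_{p^2}\cdots)
=L_F(\cdots u_{q^2}u_q\,u)(v_\tau v_{\tau p}v_{\tau p^2}\cdots)L_G .
\end{equation}
The left side is defined on the annulus $|\tau|/r_0<|w|<r_0$, where $r_0$ is a small constant depending on $r$. The right side is defined on the image of this annulus by $L_G^{-1}$. The identity means that the two annuli meet and that the two sides agree there.

\begin{theorem}[{\cite[Corollary 4.4 and Theorem 5.1]{CR}}]\label{thm:CR}
Let $a(\eps)$ be an analytic germ. A holomorphic map $\Sigma_{\rho,\delta}\to\B_r$ which has a limit at $0$, and satisfies \eqref{comp} on the overlap with $F=1$ and $G=1+O(\tau)$, represents the modulus of a prepared family with formal invariant $a$. Every modulus has such a representative.
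\end{theorem}

\subsection{Two classical facts}\label{sec:classical}

Let $\mathcal S$ be the algebra of germs of bounded holomorphic functions on the sectors $\Sigma_{\rho,\delta}$ such that $\tilde f-\bar f=O(|\tau|^b)$ for some $b>0$. By the Ramis--Sibuya theorem, $f\in\mathcal S$ is the $1/2$-sum of a series in $\C[[\eps]]$. In particular $f$ has a limit at $0$, and $f'\in\mathcal S$. By Watson's lemma the series vanishes only if $f$ does. So the fraction field of $\mathcal S$ is a differential subfield of $\C((\eps))$ containing $K$, and each of its nonzero elements is asymptotic to some $c\eps^N$ with $c\ne0$. By the Cauchy--Heine theorem, every holomorphic function which is $O(\tau)$ on the overlap equals $\tilde f-\bar f$ for some $f\in\mathcal S$. See \cite{L} for these results.

The second fact is a theorem of Hurwitz \cite{H,DL}. If a formal Laurent series in $w$ over a field of characteristic zero satisfies a nontrivial algebraic differential equation, then its coefficients lie in a finitely generated field.

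\section{The Stokes map}\label{sec:stokes}

In this section $\tau$ is an independent variable and $\kappa$ stays in a compact subset of $\C^*$.

\begin{proposition}\label{prop:stokes}
For each $r$ there are $r'$, a map $S_\tau:\B_r\to\B_{r'}$ and a function $\Gamma=1+O(\tau)$ on $\B_r$, defined for small $\tau$, with the following properties.
\begin{enumerate}
\item[(i)] They are holomorphic in $\tau$, in $\kappa$, and along holomorphic families in $\B_r$.
\item[(ii)] If $\psi,\tilde\psi\in\B_r$ satisfy \eqref{comp}, then for some $c\in\C^*$
\[
\tilde\psi=c\cdot S_\tau\psi,\qquad F=\Gamma/c,\qquad G=c\,\Gamma .
\]
Conversely these formulas, with $c$ close to $1$, imply \eqref{comp}.
\item[(iii)] The coefficient $x_n$ of $S_\tau\psi$ is a series $Sx_n=x_n+\sum_{m\ge1}\tau^mS_mx_n$, where $S_mx_n$ is a polynomial in $\kappa^{\pm1}$, $x_1,\dots,x_{n+m}$, $y_1,\dots,y_m$. The same holds with $x$ and $y$ exchanged. The coefficient of $\tau^m$ in $\Gamma$ is a polynomial in $\kappa^{\pm1}$ and the variables of index at most $m$.
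\end{enumerate}
\end{proposition}

\begin{proof}
By compactness, $u(w)/w=1+O(w)$ and $v(w)/w=1+O(1/w)$ uniformly on $\B_r$. So the infinite compositions converge. For small $r_0$, the map $\varphi=(\cdots u_qu)(v_\tau v_{\tau p}\cdots)$ is univalent on $|\tau|/r_0\le|w|\le r_0$, and there
\[
|\varphi(w)/w-1|\le C(|w|+|\tau/w|)<\tfrac12 .
\]
Glue the disk $|w|<r_0$, by means of $\varphi$, to the exterior of the curve $\varphi(\{|w|=|\tau|/r_0\})$. The result is a sphere. Its uniformization gives a factorization
\[
\varphi=VL_\lambda U,
\]
where $U$ and $V^{-1}$ are univalent on the two pieces and tangent to the identity at $0$ and $\infty$. By Koebe's theorem $(U,V_{1/\tau})$ stays in a fixed $\B_{r_1}$. Evaluating on $|w|=|\tau|^{1/2}$ shows that $\lambda\to1$ as $\tau\to0$. A holomorphic family of spheres is locally trivial \cite{FG}, so $U$, $V_{1/\tau}$ and $\lambda$ are holomorphic in all parameters for $\tau\ne0$. Being bounded, they extend to $\tau=0$.

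Write the left side of \eqref{comp} as $\tilde V\tilde U$. If \eqref{comp} holds on a circle $\gamma$ centered at $0$, then $V^{-1}L_F^{-1}\tilde V=L_\lambda UL_G\tilde U^{-1}$ near $\tilde U(\gamma)$. The first map is univalent outside this curve and the second inside. Together they form an automorphism of the sphere fixing $0$ and $\infty$. Hence $FG\lambda=1$, $\tilde U=U_G$ and $\tilde V=V_F$. Since $\tilde U=\tilde u\tilde U_p$ and $\tilde V=\tilde V_q\tilde v_\tau$, we get
\begin{equation}\label{solve}
FG\lambda=1,\qquad \tilde u=(UU_p^{-1})_G,\qquad \tilde v_\tau=(V_q^{-1}V)_F .
\end{equation}
Conversely \eqref{solve} gives \eqref{comp}, because the compositions telescope. We define $S_\tau$ by \eqref{solve} with $F=G=\Gamma=\lambda^{-1/2}$. This proves (i) and (ii).

For (iii), put $\eta=\tau/w$. All the maps $\varphi,V,L_\lambda,U$ belong to the group of formal maps
\[
w\Big(1+\sum_{i,j\ge0,\ i+j>0}c_{ij}w^i\eta^j\Big).
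\]
Composition adds the terms of lowest total degree. By induction on that degree, each element factors uniquely into three maps which contain only terms with $i<j$, $i=j$ and $i>j$ respectively. Consider the elements for which each $c_{ij}$ is a polynomial in $\kappa^{\pm1}$, $x_1,\dots,x_i$, $y_1,\dots,y_j$. They form a subgroup containing $\varphi$, and the induction takes place inside it. This subgroup therefore contains $L_\Gamma$, $\tilde u$ and $\tilde v_\tau$. Setting $\eta=0$, or $w=0$, in the series shows that $S_\tau$ is the identity at $\tau=0$.
\end{proof}

Equation \eqref{comp} has three symmetries. Conjugation by $L_c$ shows that $S_\tau$ commutes with rescaling and that $\Gamma$ is invariant. The operation $f\mapsto\iota_\tau f^{-1}\iota_\tau$ shows that $S_\tau$ commutes with the \emph{reversal}
\[
(\kappa,u,v)\longmapsto(1/\kappa,v^\dagger,u^\dagger),
\]
which exchanges $x_k$ and $y_k$. Finally, put $\sigma(u,v)=(\iota_1v\iota_1,\iota_1u\iota_1)$. Conjugation by $\iota_\tau$ turns \eqref{comp} for $(\psi,\tilde\psi)$ into \eqref{comp} for $(\sigma\tilde\psi,\sigma\psi)$, with the same $F$ and $G$.

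When $\tilde\psi=S_\tau\psi$, we put
\begin{equation}\label{gpm}
g^+=(v_\tau v_{\tau p}\cdots)L_\Gamma(\tilde u_p\tilde u_{p^2}\cdots)^{-1},\qquad
g^-=(\cdots u_{q^2}u_q)^{-1}L_\Gamma^{-1}(\cdots\tilde v_{\tau q}\tilde v_\tau).
\end{equation}
The coefficient of $\tau^k$ in $g^\pm/w$ is a Laurent polynomial with exponents in $[-k,k]$. By (iii), it involves only variables of index at most $k$. As series in $\tau$,
\begin{equation}\label{dress}
g^-\tilde\psi^0=\psi^0g^+,\qquad g^-\tilde\psi^\infty=\psi^\infty g^+ .
\end{equation}
The first identity is \eqref{comp} itself. For the second, compose \eqref{comp} with $L_q^{-1}$ on the left and $L_p$ on the right, and use $\psi^\infty=L_q^{-1}v_\tau L_p$.

We shall need two derivatives of $S_\tau$.

\begin{lemma}\label{lem:deriv}
\begin{enumerate}
\item[(i)] If $y_1=\dots=y_{k-1}=0$, then $\partial(S_kx_n)/\partial x_{n+k}=(n+2k)y_k$. The same holds with $x$ and $y$ exchanged.
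\item[(ii)] If $u=w(1+Aw^d)^{-1/d}$ and $v$ is $d$-symmetric, then $\partial(S_{2d}x_d)/\partial y_{2d}=A^3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Modulo $\tau^{k+1}$, the maps $g^\pm$ do not depend on $x_{n+k}$. By \eqref{dress}, the derivative of $\tilde u$ is then $(\dot u\circ g^+)/((g^-)'\circ\tilde u)$, where $\dot u=w^{n+k+1}+\cdots$. This is $w^{n+k+1}$ times a series in $(w,\eta)$ which reduces for $w=0$ to
\[
(v_\tau/w)^{n+k+1}/v_\tau'=1+(n+2k)y_k\eta^k+\cdots .
\]
So its only term in $\tau^mw^{j+1}$ with $m\le k$ and $j\le n$ is $(n+2k)y_k\tau^kw^{n+1}$. Reversal gives the other statement.

(ii) Differentiate the coefficient of $\tau^{2d}$ in \eqref{dress} with respect to $y_{2d}$. The derivative of that of $\tilde u$ is $u'Y^+-Y^-\circ u$. By \eqref{gpm}, there is a constant $b$ such that $Y^+=e_{-2d}+be_0$ and $Y^-+be_0$ contains only negative indices. In the coordinate $z=w^{-d}$ the map $u$ is $z\mapsto z+A$, and
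\[
u_*Y^+=z^{-1}\big((z-A)^3+b(z-A)\big)e_0 .
\]
Since $\tilde u$ is tangent to the identity, $u_*Y^+-Y^-$ contains only positive indices. Hence $3A^2+b=-b$, and $u_*Y^+-Y^-=(-A^3-bA)e_d=\frac12A^3e_d$.
\end{proof}

\section{The realization}\label{sec:real}

Let $\psi$ be a holomorphic map from the slit disk $\{0<|\eps|<\rho,\ 0<\arg\eps<2\pi\}$ to $\B_r$. By Fatou's theorem it has nontangential limits $\bar\psi$ from above and $\tilde\psi$ from below at almost every point of the slit.

\begin{theorem}\label{thm:real}
Let $a(\eps)$ be an analytic germ. Suppose that for almost every small $\eps>0$ there are constants $F,G$ for which $\bar\psi$ and $\tilde\psi$ satisfy \eqref{comp}. Suppose also that one of the following holds:
\begin{enumerate}
\item[(a)] $F=1$ almost everywhere;
\item[(b)] some cluster value of $\psi$ at $\eps=0$ has two nonlinear components and has order $1$.
\end{enumerate}
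Then, on a smaller slit disk, there is a holomorphic function $c$, with $c$ and $1/c$ bounded, such that $c\cdot\psi$ extends to a sector $\Sigma_{\rho',\delta}$ and represents the modulus of a prepared family with formal invariant $a$. In case (a) one can take $c=1$.
\end{theorem}

In case (b) nothing is assumed about the dependence of $F$ and $G$ on $\eps$.

\begin{proof}
In case (a), put $T\psi=\Gamma\cdot S_\tau\psi$ and $T'=\sigma T\sigma$. By Proposition~\ref{prop:stokes}, every coefficient $f$ satisfies
\begin{equation}\label{edge}
f(\tilde\psi)=f(T\bar\psi),\qquad f(\bar\psi)=f(T'\tilde\psi)
\end{equation}
almost everywhere on the slit. The first right side is the boundary value of a bounded holomorphic function on $0<\arg\eps<\delta$, and the second of one on $-\delta<\arg\eps<0$. By Morera's theorem they continue $f(\psi)$ across the two edges. Since $T$ and $T'$ are $\id+O(\tau)$, the extension belongs to $\mathcal S$. So $\psi$ extends to a map $\Sigma_{\rho',\delta}\to\B_{r'}$, which has a limit at $0$ by compactness. The identity $\tilde\psi=T\bar\psi$ holds on the whole overlap by analytic continuation. It gives \eqref{comp} with $F=1$ and $G=\Gamma^2$, and Theorem~\ref{thm:CR} applies.

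In case (b), choose finitely many coefficients which are nonzero at the cluster value, with weights of both signs and of greatest common divisor $1$. Let $J$ be a monomial of weight $0$ containing all of them, and $m$ a Laurent monomial in them of weight $1$. As $J$ is invariant under rescaling, \eqref{edge} holds for $f=J$, with $T=S_\tau$ and $T'=\sigma S_\tau\sigma$. The argument above gives $J(\psi)\in\mathcal S$. Its limit at $0$ is its value at the cluster value, which is not zero. So the chosen coefficients are bounded away from $0$ for small $\eps$, and both $m(\psi)$ and $1/m(\psi)$ are bounded.

Rescale $\psi$ so that $m(\psi)=1$. Then $\tilde\psi=c_1\cdot S_\tau\bar\psi$ almost everywhere, where $c_1=1/m(S_\tau\bar\psi)=1+O(\tau)$. There is a similar formula for $\bar\psi$ in terms of $\sigma S_\tau\sigma\tilde\psi$. As in case (a), $\psi$ extends to a sector and has a limit at $0$, and the formula persists on the overlap. Choose $h\in\mathcal S$ with $\tilde h-\bar h=\log(\Gamma/c_1)$. Then $e^h\cdot\psi$ satisfies (a).
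\end{proof}

The same rescaling, with $\tilde h-\bar h=\mp\log\Gamma$, passes between the normalization $F=1$ and the more symmetric one $F=G=\Gamma$. So every modulus has a representative of the following kind.

\begin{definition}
A \emph{normalized modulus} is a representative $\psi$, taken together with $\kappa$, such that $\tilde\psi=S_\tau\bar\psi$. Its coefficients belong to $\mathcal S$, and its reverse is again a normalized modulus.

Two normalized moduli $\psi,\breve\psi$ of the same order $d$ are \emph{related} if $\breve\kappa^d=\kappa^d$ and $\breve\psi=c\cdot\psi$ with $c^d\in K^*$. A normalized modulus is \emph{reversible} if it is related to its reverse. This means that $\beta^d\equiv1$ and $y_k=c^kx_k$ for all $k$, with $c^d\in K^*$.
\end{definition}

\begin{remark}
Some hypothesis such as (a) or (b) is needed. For $a=0$, the pair $u=\id$, $v=w+\sqrt\eps$ satisfies \eqref{comp} with $F=G=-1$. No rescaling with $c$ and $1/c$ bounded makes it a modulus, since the nonzero coefficients of a modulus behave like integer powers of $\eps$.
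\end{remark}

\section{The alien derivations}\label{sec:alien}

Fix finitely many normalized moduli, together with their reverses. Let $\mathcal C\subset\C((\eps))$ be the field generated over $K$ by their coefficients, and $\mathcal E_0$ the field generated by these and their derivatives. Let $\mathcal E=\mathcal E_0(\sqrt\eps)$, and let $\Bbbk$ be an algebraic closure of $\mathcal E$. We extend $\partial=d/d\eps$ to $\mathcal E[[\tau]]$ by
\[
\partial\tau=\ell\tau,\qquad \ell=\pi^2\eps^{-3/2}.
\]

Let $P$ be a differential polynomial over $K$, in indeterminates which stand for the coefficients. Substituting the series of Proposition~\ref{prop:stokes}(iii) and their derivatives gives a series $\sum_{k\ge0}\tau^kS_kP$ with constant term $P$. On a smaller overlap, Cauchy's estimates give, for each $N$ and some $M$,
\[
P(\tilde\psi)=\sum_{k<N}\tau^k(S_kP)(\bar\psi)+O(\tau^N\eps^{-M}).
\]
A nonzero element of $\mathcal E$ behaves like a power of $\sqrt\eps$. Therefore
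\begin{equation}\label{ideal}
P(\psi)=0\quad\Longrightarrow\quad (S_kP)(\psi)=0\ \text{ for all }k.
\end{equation}
So the substitution defines a homomorphism $\mathcal E_0\to\mathcal E[[\tau]]$. We extend it to an automorphism $S$ of $\mathcal E[[\tau]]$ fixing $\sqrt\eps$ and $\tau$. It commutes with $\partial$ and preserves $\mathcal C[[\tau]]$. From now on $\tilde u$ and $\tilde v$ denote $Su$ and $Sv$, and \eqref{dress} is read over $\mathcal C$.

Define $\Delta=\sum_{k\ge1}\tau^k\Delta_k$ by
\begin{equation}\label{nabla}
\nabla:=S\,(\tau\partial_\tau)\,S^{-1}=\tau\partial_\tau-\Delta .
\end{equation}
The $\Delta_k$ are derivations of $\mathcal E$ over $K(\sqrt\eps)$ which preserve $\mathcal C$. Since $\Delta$ commutes with $\partial$,
\begin{equation}\label{commute}
\Delta_k\partial=(\partial+k\ell)\Delta_k .
\end{equation}

\begin{lemma}\label{lem:const}
An element $f\in\mathcal C$ killed by all the $\Delta_k$ belongs to $K$.
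\end{lemma}

\begin{proof}
We have $\nabla f=0$, hence $Sf=f$. Write $f=P(\psi)/Q(\psi)$ with ordinary polynomials $P,Q$. Then $(S_kP)(\psi)=f\,(S_kQ)(\psi)$ for all $k$. The series in $\tau$ converge, and summing them shows that the two determinations of $f$ agree. As $f$ has moderate growth, it is meromorphic at $0$.
\end{proof}

\begin{lemma}\label{lem:order}
If both components of a modulus are nonlinear, they have the same order.
\end{lemma}

\begin{proof}
Let $d$ be the order of $u$. Suppose that $k$ is the least index with $y_k\ne0$ and $d\nmid k$. The automorphism $S$ sends vanishing coefficients to $0$. So $\tilde u$ is $d$-symmetric, and by \eqref{gpm} the first term of $g^\pm$ which breaks the symmetry is $\tau^ky_kw^{1-k}$, for both signs. The corresponding terms of $g^-\tilde u=ug^+$ give $u(w)^{1-k}=u'(w)w^{1-k}$. Thus $u(w)^k=w^k$ and $u=\id$, a contradiction. So $d$ divides the order of $v$, and reversal gives the converse.
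\end{proof}

In particular, a modulus is of Riccati type exactly when both components are of M\"obius type.

We say that a derivation $D$ of $\mathcal C$ \emph{acts on $\psi$ through} a pair $X=(X^+,X^-)$ of Laurent fields if
\begin{equation}\label{act}
D\psi^\bullet=(\psi^\bullet)'X^+-X^-\circ\psi^\bullet\qquad(\bullet=0,\infty).
\end{equation}
A \emph{bracket} is a Lie monomial $D$ in $\Delta_{k_1},\dots,\Delta_{k_n}$. Its \emph{length} is $n$ and its \emph{degree} is $k=\sum k_i$.

For a germ $f$ tangent to the identity at $0$, write $f^*e_0=e_0-\sum s_k(f)e_k$. The sequence $s_k(f)$ determines $f$, and $s_k(f_c)=c^ks_k(f)$. The greatest common divisor of its support is the order of $f$. It has at most one nonzero term exactly when $f$ is of M\"obius type. Evaluating the Lie monomial $D$ on the fields $s_{k_i}(f)e_{k_i}$ gives a multiple $s_D(f)e_k$ of $e_k$. We call $s_D(f)$ the \emph{symbol} of $D$ at $f$.

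\begin{lemma}\label{lem:act}
Let $\psi$ be a normalized modulus of order $d$. Each bracket $D$ of degree $k$ acts on $\psi$ through a pair $X(D)$ of $d$-symmetric fields of degree at most $k$, with extreme terms
\begin{equation}\label{symbol}
X^\pm(D)=-\kappa^{\pm k}s_D(u)\,e_k+\dots+s_D(v^\dagger)\,e_{-k}.
\end{equation}
If $u$ is of M\"obius type, no index greater than $d$ occurs. If $\psi$ is reversible, with $v^\dagger=u_c$, then $X^-(D)=(\iota_{c\kappa})_*X^+(D)$.
\end{lemma}

\begin{proof}
Apply $\nabla$, which kills $\tilde\psi^\bullet$, to \eqref{dress}. This gives \eqref{act} for $\Delta$, with $X^\pm=(\nabla g^\pm)\circ(g^\pm)^{-1}$. The terms in $\tau^ke_k$ come only from $\tau\partial_\tau$ acting on $u_p^{-1}$ for $g^+$, and on $u_q^{-1}$ for $g^-$. They add up to $u_p^*e_0-e_0$ and $u_q^*e_0-e_0$. The terms in $\tau^ke_{-k}$ come only from $v_\tau$, and add up to $e_0-(v_\tau)_*e_0=\sum\tau^ks_k(v^\dagger)e_{-k}$. This is \eqref{symbol} for $\Delta_k$.

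If $D_1,D_2$ act through $X_1,X_2$, differentiating \eqref{act} shows that $[D_1,D_2]$ acts through
\begin{equation}\label{bracket}
D_1X_2^\pm-D_2X_1^\pm-[X_1^\pm,X_2^\pm].
\end{equation}
Only the last term contributes to the extreme indices, and \eqref{symbol} follows by induction.

The remaining properties are preserved by \eqref{bracket}, so it is enough to check them for $\Delta$. The factors in \eqref{gpm} are exponentials of $d$-symmetric fields. If $u$ is of M\"obius type, these fields lie in the Lie algebra spanned by $e_d,e_0,e_{-d},\dots$. In the reversible case $\iota_cu_t\iota_c=v_t^{-1}$, and the same holds for $\tilde u,\tilde v$ because $S$ fixes $c^d$. Since $u_t$ and $v_t$ depend only on $t^d$, and $p^d=q^d$, formula \eqref{gpm} gives $g^-=\iota_{c\kappa}g^+\iota_{c\kappa}$.
\end{proof}

We call $f$ and $f_c$, for $c\in\Bbbk^*$, \emph{linearly conjugate}.

\begin{lemma}\label{lem:goursat}
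Let $f_1,\dots,f_m$ be germs over $\Bbbk$, none of M\"obius type and no two linearly conjugate. Fix $i$ and $\nu$. For every large multiple $k$ of the order of $f_i$, some $\Bbbk$-linear combination of brackets of degree $k$ and length at least $\nu$ has symbol $1$ at $f_i$ and $0$ at the other germs.
\end{lemma}

\begin{proof}
Let $\mathfrak s$ be the graded Lie algebra generated by the $m$-tuples $(s_k(f_j)e_k)_j$, and let $\mathfrak s_j$ be its projections. Let $d$ be the order of $f_i$. The algebra $\mathfrak s_i$ is spanned by the $e_k$ with $k$ in a set $M$. This set has at least two elements, has greatest common divisor $d$, and contains the sum of any two distinct elements. Hence it contains all large multiples of $d$. It follows that a nonzero graded ideal of $\mathfrak s_i$ contains $e_k$ for all large $k\in M$. In particular, the bracket of two such ideals is nonzero. The same holds for each $\mathfrak s_j$.

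For $j\ne i$ let $\mathfrak n_j$ be the kernel of $\mathfrak s\to\mathfrak s_j$. Suppose that its image in $\mathfrak s_i$ is zero. We then get a graded surjection $\mathfrak s_j\to\mathfrak s_i$. It is injective, because $\mathfrak s_i$ has infinite dimension. So it has the form $e_k\mapsto\lambda_ke_k$, with $\lambda_{k+l}=\lambda_k\lambda_l$ for distinct $k,l\in M$. Then $\lambda_{k+d}/\lambda_k$ is a constant $c^d$ for large $k$, and multiplicativity gives $\lambda_k=c^k$ on all of $M$. Thus $f_i=(f_j)_c$, contrary to the hypothesis.

Now take the iterated bracket of all the $\mathfrak n_j$, $j\neq i$, with the $\nu$-th term of the lower central series of $\mathfrak s$. Its image in $\mathfrak s_i$ is a nonzero graded ideal, and its other images vanish.
\end{proof}

\section{The moduli which are analytic in the parameter}\label{sec:finite}

The implication (i)$\Rightarrow$(iii) below is Conjecture 6.9 of \cite{CR}.

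\begin{theorem}\label{thm:finite}
For the modulus of a prepared family, the following are equivalent.
\begin{enumerate}
\item[(i)] Some representative is analytic in $\eps$.
\item[(ii)] The coefficients of some representative generate a field of finite transcendence degree over $K$.
\item[(iii)] The modulus is of Riccati type.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by \cite[Theorem 6.5]{CR}. Assume (ii). A rescaling changes the transcendence degree by at most one, so (ii) holds for a normalized representative $\psi$. Suppose that $\psi$ is not of Riccati type. After reversal, $v$ is not of M\"obius type. All the maps and fields below are $d$-symmetric, where $d$ is the order of $\psi$. We take $w^d$ as the variable, and so compute as if $d=1$.

Let $\mathfrak h$ be the $\Bbbk$-span of the pairs $X(D)$. Let $\mathfrak k$ be the Lie algebra of all pairs of Laurent fields over $\Bbbk$ such that
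\[
\psi^0_*X^+=X^-=\psi^\infty_*X^+ .
\]
The $K$-derivations $\mathcal C\to\Bbbk$ form a space of finite dimension. By \eqref{act}, $\mathfrak h\cap\mathfrak k$ has finite codimension in $\mathfrak h$. Lemmas~\ref{lem:act} and~\ref{lem:goursat} give the following numbers of independent elements of $\mathfrak k$.
\begin{enumerate}
\item[(A)] If $u$ is of M\"obius type: $k-O(1)$, with indices in $[-k,1]$.
\item[(B)] If $u$ is neither of M\"obius type nor linearly conjugate to $v^\dagger$: $2k-O(1)$, with indices in $[-k,k]$.
\item[(C)] If $v^\dagger=u_c$ with $c\in\Bbbk^*$: $k-O(1)$, with indices in $[-k,k]$.
\end{enumerate}

Fix a nonzero $X_0\in\mathfrak k$. Let $\mathcal L^\pm\subset\Bbbk(w)$ be the field generated over $\Bbbk$ by the ratios $X^\pm/X_0^\pm$ for $X\in\mathfrak k$, and let $n^\pm$ be its index. Composition with $\psi^0$ and composition with $\psi^\infty$ define the same isomorphism $\mathcal L^-\to\mathcal L^+$. By L\"uroth's theorem, the elements of $\mathcal L^\pm$ whose poles are bounded by a given effective divisor of degree $N$ form a space of dimension at most $1+N/n^\pm$. The maps $X\mapsto X^\pm$ are injective on $\mathfrak k$. Hence $n^\pm=1$ in cases (A) and (B), and $n^\pm\le2$ in case (C).

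In cases (A) and (B), the germs $\psi^0$ and $\psi^\infty$ are therefore expansions of one M\"obius transformation. It fixes $0$ and $\infty$, so $v=\id$, a contradiction.

In case (C) we have
\begin{equation}\label{rev}
\psi^\infty=\iota_{c\kappa}\,u^{-1}\,\iota_{c/\kappa}.
\end{equation}
If $n^-=1$, then $\psi^0$ and $\psi^\infty$ are rational. If $n^+=1$, their inverses are. Either way $u$ and $u^{-1}$ are both rational, so $u$ is a M\"obius transformation, which is excluded. Thus $n^\pm=2$, and $\mathcal L^\pm$ is the fixed field of a M\"obius involution $\chi^\pm$.

Let $X\in\mathfrak k$ be such that $f=X^\pm/X_0^\pm$ is not constant. Since $[X_0^\pm,X^\pm]=X_0^\pm(f)\,X_0^\pm$, the derivative $X_0^\pm(f)$ lies in $\mathcal L^\pm$. So $X_0^\pm$ is $\chi^\pm$-invariant, and hence so is $X^\pm$ for every $X\in\mathfrak k$. By \eqref{symbol} and the finite codimension, for every large $k$ the algebra $\mathfrak k$ contains a pair
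\[
X^\pm=-\kappa^{\pm k}e_k+\dots+c^ke_{-k}.
\]
The poles of these fields are $0$ and $\infty$, so $\chi^\pm$ preserves $\{0,\infty\}$. Odd values of $k$ exclude $w\mapsto-w$. Since $(\iota_b)_*e_k=-b^ke_{-k}$, we find $\chi^+=\iota_{c/\kappa}$ and $\chi^-=\iota_{c\kappa}$.

Let $f=w+c\kappa/w\in\mathcal L^-$, and let $h\in\mathcal L^+$ be the rational function equal to $f\circ u$ at $0$ and to $f\circ\psi^\infty$ at $\infty$. At $\infty$ we have
\[
f\circ(\chi^-u\chi^+)=h\circ\chi^+=h=f\circ\psi^\infty .
\]
As $f$ is locally invertible there, $\psi^\infty=\chi^-u\chi^+$. Comparison with \eqref{rev} gives $u=u^{-1}$. So $u=\id$, a contradiction.
\end{proof}

\section{The independence of the coefficients}\label{sec:indep}

A set of functions is \emph{differentially independent} if the functions and their derivatives of all orders are algebraically independent over $K$.

\subsection{Two nonlinear components}

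Let $\psi$ be a normalized modulus of order $d$, with two nonlinear components and not of Riccati type. There are three cases, and in each we single out the \emph{free coefficients}.
\begin{itemize}
\item \emph{Saddle-node type}: one component is of M\"obius type, as in the moduli of Martinet and Ramis \cite{MR}. Up to reversal it is $u$. The free coefficients are $x_d$ and all the $y_{jd}$.
\item \emph{Reversible type}: $\psi$ is reversible. The free coefficients are all the $x_{jd}$.
\item \emph{General type}: every other case. The free coefficients are all the $x_{jd}$ and $y_{jd}$.
\end{itemize}
Each of the other coefficients is zero or is a $K$-multiple of a free one. So the following theorem describes all the relations.

\begin{theorem}\label{thm:indep}
Let $\psi_1,\dots,\psi_s$ be normalized moduli, each with two nonlinear components and not of Riccati type. Suppose that for $i\ne j$, the modulus $\psi_i$ is related neither to $\psi_j$ nor to its reverse. Then their free coefficients, taken all together, are differentially independent.
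\end{theorem}

Consider those germs $u_i$, $v_i^\dagger$ which are not of M\"obius type, keeping only $v_i^\dagger$ when $\psi_i$ is reversible. (Here the subscript numbers the moduli.) We call the collection \emph{separated} if no two of these germs are linearly conjugate.

\begin{proposition}\label{prop:sep}
The conclusion of Theorem~\ref{thm:indep} holds for separated collections.
\end{proposition}

\begin{proof}
A \emph{relation} is a differential polynomial $P$ over $K$ in the free coefficients $z$ such that $P(\psi)=0$. Suppose there is a nonzero relation. Take one of least degree, and let $\nu$ be its differential order. For each relation $P$ of differential order at most $\nu$, put
\[
\theta_P=\sum_z\theta_z\,\dd z,\qquad \theta_z=\frac{\partial P}{\partial z^{(\nu)}}(\psi).
\]
Let $\mathcal N$ be the $\Bbbk$-span of these forms. By minimality of the degree, $\mathcal N\ne0$. We show that its dimension is both finite and infinite.

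\smallskip
\emph{Step 1: $\mathcal N$ annihilates every bracket $D$ of length $n\ge\nu$.} The automorphism $\sqrt\eps\mapsto-\sqrt\eps$ of $\mathcal E$ over $\mathcal E_0$ commutes with $\partial$. Conjugating $\Delta_k$ by it gives a derivation which agrees with $\Delta_k$ on $\mathcal C$ and satisfies \eqref{commute} with $-k$ in place of $k$. Conjugate any subset of the $n$ entries of $D$. We obtain derivations $D_m$ of $\mathcal E$, equal to $D$ on $\mathcal C$, with
\[
D_m\partial=(\partial+m\ell)D_m,\qquad m=\pm k_1\pm\dots\pm k_n .
\]
There are at least $n+1$ values of $m$. Applying $D_m$ to $P(\psi)=0$ gives
\[
\sum_z\sum_{j\le\nu}\frac{\partial P}{\partial z^{(j)}}(\psi)\,(\partial+m\ell)^jDz=0 .
\]
The left side is a polynomial in $m$ of degree at most $\nu$, so it vanishes identically. The coefficient of $m^\nu$ is $\ell^\nu\sum\theta_zDz$.

\smallskip
\emph{Step 2: $\mathcal N$ has finite dimension.} For one modulus, of order $d$, let $\mathcal H$ be the space of pairs of $d$-symmetric formal meromorphic vector fields over $\Bbbk$, one at $0$ and one at $\infty$. Let $\mathcal T\subset\mathcal H$ consist of the pairs with only positive indices at $0$ and only negative indices at $\infty$. Multiplication by $(\psi^0)'$ and $(\psi^\infty)'$ identifies $\mathcal T$ with the space of variations of the coefficients $x_{jd},y_{jd}$. For a pair $X$ of $d$-symmetric Laurent fields, the right side of \eqref{act} corresponds to
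\[
\varrho(X)=\big(X^+-(\psi^0)^*X^-,\ X^+-(\psi^\infty)^*X^-\big)\in\mathcal H .
\]
Let $\mathfrak D$ be the space of the $X$ with $\varrho(X)\in\mathcal T$ which satisfy the restrictions of Lemma~\ref{lem:act} for the type of $\psi$. It contains all the $X(D)$.

Let $X\in\mathfrak D$ have degree at most $k$, with $k>d$. The condition $\varrho(X)\in\mathcal T$ determines the terms in $e_{\pm k}$ of $X^-$ from those of $X^+$. So, modulo pairs of lower degree, $X$ is determined by the coefficients of $e_k$ and $e_{-k}$ in $X^+$. For the saddle-node and reversible types, that of $e_{-k}$ is enough. By \eqref{symbol} and Lemma~\ref{lem:goursat}, when $k$ is large these numbers can be matched, for all the moduli at once, by a combination of brackets of degree $k$ and length at least $\nu$. By descending induction on the degree, the brackets of length at least $\nu$ span a subspace of finite codimension in $\mathfrak D_1\oplus\dots\oplus\mathfrak D_s$.

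By Step 1, it remains to show for each modulus that the forms $\theta$ in its free coefficients which annihilate $\varrho(\mathfrak D)$ make up a space of finite dimension.

\emph{General type.} The form $\theta$ depends on a finite jet and vanishes on $\mathcal T\cap\operatorname{im}\varrho$. Extend it to a linear form on $\mathcal H$ which vanishes on $\operatorname{im}\varrho$. The extension can be written
\[
(Y^0,Y^\infty)\longmapsto\operatorname{Res}(Y^0Q^0)-\operatorname{Res}(Y^\infty Q^\infty).
\]
Here $Q^0$ and $Q^\infty$ are $d$-symmetric formal meromorphic quadratic differentials at $0$ and $\infty$, and $\operatorname{Res}$ is the coefficient of $\dd w/w$. Taking $X^-=0$ shows that $Q^0$ and $Q^\infty$ have the same coefficients. They are thus one Laurent polynomial differential $Q^+$. Taking $X^+=0$ shows in the same way that $\psi^0_*Q^0$ and $\psi^\infty_*Q^\infty$ are one Laurent polynomial differential $Q^-$. So
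\[
(\psi^0)^*Q^-=Q^+=(\psi^\infty)^*Q^- .
\]
If $\theta\ne0$, these are nontrivial differential equations. Hurwitz's theorem then contradicts Theorem~\ref{thm:finite}. Hence $\theta=0$. This argument uses only that $\psi$ is not of Riccati type and that $\theta$ vanishes on $\mathcal T\cap\operatorname{im}\varrho$.

\emph{Reversible type.} Work in the variable $w^d$, in which $L_\beta$ is the identity, and let $\iota$ be the map induced by $\iota_{c\kappa}$. The involution
\[
R(\psi^0,\psi^\infty)=\big(\iota(\psi^\infty)^{-1}\iota,\ \iota(\psi^0)^{-1}\iota\big)
\]
exchanges $y_k$ and $c^kx_k$, and fixes our modulus. It sends the variation defined by $X$ to the one defined by $RX=(\iota_*X^-,\iota_*X^+)$. If $\varrho(X)\in\mathcal T$, then $X+RX\in\mathfrak D$. So $\theta+\theta\circ R$ vanishes on $\mathcal T\cap\operatorname{im}\varrho$, and it is zero by the previous argument. Since $\theta$ involves only the $x_k$ and $\theta\circ R$ only the $y_k$, we get $\theta=0$.

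\emph{Saddle-node type.} In the coordinate $t=w^{-d}$, the map $u$ is a translation by some $A\ne0$, and the fields allowed are the polynomial fields. For any $N\geq2$, choose $X^+$ with an arbitrary $N$-jet divisible by $t^2$ at $t=0$, and with zero $N$-jet at $t=-A$. Put $X^-=u_*X^+$. The first component of $\varrho(X)$ vanishes, and the second has the same $N$-jet as $X^+$. Hence $\theta$ is a multiple of $\dd x_d$.

\smallskip
\emph{Step 3: $\mathcal N$ has infinite dimension.} Let $\theta_P\ne0$, and express $S_kP$ in the free coefficients. It has the form $P_1+\sqrt\eps P_2$, where $P_1$ and $P_2$ are relations of differential order at most $\nu$, by \eqref{ideal}. By the chain rule, $\mathcal N$ contains the coefficient $\theta^{[k]}$ of $\tau^k$ in
\[
\sum_zS(\theta_z)\,\dd(Sz).
\]
Choose a modulus which occurs in $\theta_P$, and let $n$ be the largest index of one of its coefficients $z$ with $\theta_z\ne0$.

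If $\theta_{y_n}\ne0$, let $k$ be least with $x_k\ne0$. By Proposition~\ref{prop:stokes}(iii) and Lemma~\ref{lem:deriv}(i), the coefficient of $\dd y_{n+k}$ in $\theta^{[k]}$ is $(n+2k)x_k\theta_{y_n}\ne0$. If $\theta_{x_n}\ne0$ and the modulus is not of saddle-node type, the same argument applies to $\dd x_{n+k}$. The substitution $y_j=c^jx_j$ of the reversible case does not interfere, because only $y_1,\dots,y_k$ occur. In the remaining case the modulus is of saddle-node type and occurs only through $\dd x_d$. Then $\dd y_{2d}$ occurs in $\theta^{[2d]}$, by Lemma~\ref{lem:deriv}(ii).

In each case $\theta_{P_1}$ or $\theta_{P_2}$ involves an index greater than $n$ of the same modulus. Repeating the construction gives forms with unbounded indices, which contradicts Step 2.
\end{proof}

\begin{lemma}\label{lem:ade}
A component of a normalized modulus which is not of M\"obius type satisfies no algebraic differential equation in $w$ over $\Bbbk$.
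\end{lemma}

\begin{proof}
By reversal we may assume that the component is $u$. If it satisfied such an equation, its coefficients would have finite transcendence degree, by Hurwitz's theorem. If $v=\id$, or if $v^\dagger$ is linearly conjugate to $u$, this contradicts Theorem~\ref{thm:finite}. Otherwise $\psi$ alone is a separated collection, and it contradicts Proposition~\ref{prop:sep}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\psi,\breve\psi$ be normalized moduli such that $\breve u=u_c$ with $c\in\Bbbk^*$. If $u$ is not of M\"obius type, then they are related.
\end{lemma}

\begin{proof}
By construction, the pair attached to $\Delta_k$ is the value $X_k(\kappa,u,v)$ of a universal polynomial expression, which is equivariant under rescaling. Write $c^{-1}\cdot\breve\psi=(u,v^\sharp)$. Extend $\Delta_k$ to $\Bbbk$ and put $b_k=\Delta_kc/c$. Computing $\Delta_ku$ from each of the two moduli gives
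\[
u'Y^+=Y^-\circ u,\qquad Y^\pm=X^\pm_k(\kappa,u,v)-X^\pm_k(\breve\kappa,u,v^\sharp)+b_ke_0 .
\]
By Lemma~\ref{lem:ade}, $Y^\pm=0$ for every $k$. By \eqref{symbol}, the terms in $e_{-k}$ give $v=v^\sharp$. The terms in $e_k$ give $\kappa^k=\breve\kappa^k$ whenever $s_k(u)\ne0$. So $\kappa^d=\breve\kappa^d$, where $d$ is the order of $u$, which is that of $\psi$ by Lemma~\ref{lem:order}. On $d$-symmetric pairs, $S_\tau$ and $g^\pm$ depend on $\kappa$ only through $\kappa^d$, and hence so does $X_k$. Therefore $b_k=0$ for all $k$, and $c^d\in\mathcal C$ belongs to $K$ by Lemma~\ref{lem:const}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Apply Lemma~\ref{lem:rigid} to the moduli and their reverses. A linear conjugacy between germs, not of M\"obius type, of two different moduli would contradict the hypothesis. One between the two germs of the same modulus makes that modulus reversible. So the collection is separated, and Proposition~\ref{prop:sep} applies.
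\end{proof}

\subsection{One linear component}

\begin{theorem}\label{thm:one}
Let $\psi$ be a normalized modulus with $v=\id$, and suppose that $\beta$ is not a constant root of unity. Then the nonzero $x_j$ are differentially independent. The set of their indices contains the sum of any two distinct elements.
\end{theorem}

\begin{proof}
Here \eqref{solve} reads $\tilde u=UU_p^{-1}$, where $U=U_qu$. Write $U=\exp\sum h_je_j$. The Campbell--Hausdorff formula gives $(1-q^j)h_j=R_j(q)$, with
\[
R_j(q)=x_j-\frac12\sum_{k+l=j}(l-k)\frac{q^k}{1-q^k}\,x_kx_l+(\text{terms of degree}\ge3\text{ in }x_1,\dots,x_{j-1}).
\]
The function $R_j$ is rational in $q$, with poles only at roots of unity of order less than $j$. Moreover $Sx_j-(1-p^j)h_j$ is a polynomial in $p,h_1,\dots,h_{j-1}$.

Assume both assertions for the indices less than $j$, and let $M$ be the set of the $i<j$ with $x_i\ne0$. Let $\zeta$ be a primitive $j$-th root of unity. If $j$ is not a sum of two distinct elements of $M$, then no Lie bracket contributes to $R_j$, and $R_j=x_j$. If moreover $x_j=0$, there is nothing to prove. If $j=k+l$ with $k\ne l$ in $M$, then $R_j(\zeta)-R_j(1/\zeta)$ is a polynomial in the $x_i$, $i\in M$. The coefficient of $x_kx_l$ in it is $(k-l)(1+\zeta^k)/(1-\zeta^k)\ne0$, so its value is nonzero by the induction hypothesis. In all the cases left, we may thus choose $\zeta$ with $R_j(\zeta)\ne0$.

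Consider the point $\tau=\kappa\zeta$, where $q=\zeta$ and $p=\beta\zeta$ is not a root of unity. There $Sx_j\in\mathcal C(\tau)$ has a simple pole. Since $\nabla Sx_m=0$,
\[
\sum_{i\le m}\frac{\partial(Sx_m)}{\partial x_i}\,\Delta x_i=\tau\partial_\tau Sx_m .
\]
This is a triangular system over $\mathcal C(\tau)$, with diagonal entries $(1-p^m)/(1-q^m)$. The equations with $m<j$ show that $\Delta x_1,\dots,\Delta x_{j-1}$ are regular at $\kappa\zeta$. For $m=j$, the right side has a double pole and the coefficients have at most simple poles. So $\Delta x_j$ has a pole, and in particular $x_j\ne0$.

Suppose that $P$ is a nonzero relation of least degree between $x_j$ and the $x_i$, $i\in M$. It must involve $x_j$, say up to the derivative of order $\nu$. By minimality $(\partial P/\partial x_j^{(\nu)})(\psi)\ne0$. Applying $\Delta$ gives
\[
\sum_{i,m}\frac{\partial P}{\partial x_i^{(m)}}(\psi)\,\partial^m\Delta x_i=0 .
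\]
Since $\ell\kappa\ne\partial\kappa$, the derivation $\partial$ raises the order of a pole at $\kappa\zeta$ by exactly one. So the term in $\partial^\nu\Delta x_j$ has a pole of higher order than all the others, a contradiction.
\end{proof}

The case $u=\id$ follows by reversal. When $\beta$ is not a constant root of unity, no modulus is reversible. Theorems~\ref{thm:indep} and~\ref{thm:one} then give the statement displayed in the introduction.

\section{Applications}\label{sec:appl}

A monomial of weight zero in the coefficients does not depend on the representative. It is an analytic invariant of the unfolding, and it is the sum of a $1/2$-summable series.

\begin{corollary}\label{cor:div}
Suppose that a modulus of order $d$ has two nonlinear components and is not of Riccati type. Then every nonconstant monomial of weight zero in the $x_{jd},y_{jd}$ has a divergent asymptotic series, and satisfies no algebraic differential equation over $K$.
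\end{corollary}

\begin{proof}
For the general and reversible types, the monomial is a nonzero $K$-multiple of a nonconstant monomial in the free coefficients, and Theorem~\ref{thm:indep} applies. For the saddle-node type, the $x_{jd},y_{jd}$ of the statement are understood to be the free ones, the others being zero, and the same argument applies.
\end{proof}

The simplest of these invariants is $I=x_1y_1$. Up to a factor depending only on $a$, it is the product of the first Fourier coefficients of the two horn maps.

\begin{corollary}\label{cor:one}
Consider two prepared families with the same formal invariant, such that $\beta\not\equiv1$. Suppose that the invariant $I$ of the first has a nonzero limit at $\eps=0$. Then the families are analytically conjugate if and only if they have the same function $I$.
\end{corollary}

\begin{proof}
The condition is necessary. Conversely, let $\psi,\breve\psi$ be normalized moduli with $x_1y_1=\breve x_1\breve y_1$. Both have order $1$ and two nonlinear components, and $c=\breve x_1/x_1$ has a finite nonzero limit at $0$. By \cite{MRR} it is enough to show that $\breve\psi=c\cdot\psi$.

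If one of them is of Riccati type, then $I\in K$. By Corollary~\ref{cor:div} so is the other, and then $\breve\psi=c\cdot\psi$. Otherwise, the equality $x_1y_1=\breve x_1\breve y_1$ is a nontrivial relation between free coefficients. By Theorem~\ref{thm:indep}, $\breve\psi$ is related to $\psi$ or to its reverse. The second alternative would give $\kappa=1/\kappa$, which is excluded.
\end{proof}

Finally, no horn maps other than those of M\"obius type can be given throughout an unfolding by polynomial, algebraic or elementary formulas in $w$.

\begin{corollary}
Suppose that, for uncountably many values of $\eps$ in the sector, one component of the modulus satisfies an algebraic differential equation over $\C(w)$. Then this component is of M\"obius type.
\end{corollary}

\begin{proof}
Say the component is $u$. Some fixed finite set of monomials in $w,u,u',\dots$ is linearly dependent over $\C$ for uncountably many $\eps$. The maximal minors of the matrix of their Taylor coefficients are holomorphic in $\eps$, so they vanish identically. This property is preserved by rescaling. For a normalized representative the monomials are therefore linearly dependent over $\mathcal C$, and Lemma~\ref{lem:ade} applies.
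\end{proof}

\end{document}
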